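\documentclass[amsmath,amssymb,aps,prd,a4paper]{revtex4}
\usepackage{bm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cA}{{\cal A}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\artanh}{\operatorname{artanh}}

\begin{document}

\title{Meson-baryon rescattering to all orders in the
$\psi(3686)\to pK^-K_S^0\,\bar\Xi^0$ decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the decay $\psi(3686)\to pK^-\bar K^0\bar\Xi^0$ allowing the nucleon
to collide any number of times with the two antikaons. The existing
description stops after the interaction of one pair, and is therefore not
unitary in either $\bar KN$ subsystem. Using nonrelativistic $\bar K\bar KN$
kinematics, we show that, after one subtraction, each further collision acts as
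an average with positive weights over energies above the $\bar KN$ threshold.
Two-body unitarity then forces the resulting series to converge geometrically,
however strong the interaction is. This gives a unique amplitude, with an
explicit truncation error and no additional three-body parameter. We also sum
the $S$-wave collisions that follow the decay of the $\Lambda(1520)$. The first
is reduced to a single integral, and the rest converge with a ratio of at most
$0.027$. In the complete amplitude the $\bar K^0p$ distribution departs from
phase space at threshold as $1-2k\,\im a_1$, with $k$ the relative momentum and
$a_1$ the isovector scattering length, whatever the production weights. The
onset of the distortion attributed to the $\Sigma(1430)$ thus measures
$\im a_1$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The antikaon--nucleon interaction is strong enough to generate resonances. In
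the chiral unitary approach it gives rise to the two $\Lambda(1405)$ poles, to
the $\Lambda(1670)$, and to an isovector structure at the $\bar KN$ threshold
known as the $\Sigma(1430)$~\cite{OR,OM,ORB,Jido}. The isovector amplitude is
the less well known. The next-to-leading-order analysis of Ref.~\cite{IHW}, for
instance, gives the scattering length
\be
a_1=0.57^{+0.04}_{-0.21}+i\,0.72^{+0.26}_{-0.41}\ \mathrm{fm}.
\label{eq:a1}
\ee

Charmonium decays now give access to this amplitude. The BESIII Collaboration
has observed $\psi(3686)\to pK^-K_S^0\bar\Xi^0$~\cite{BES1} and, very recently,
its mirror mode $nK^-K_S^0\bar\Xi^+$~\cite{BES2}. Each contains a $\bar KN$
pair of pure isospin one. Sobrinho, Lyu and Oset~\cite{SLO} described the first
decay with an SU(3)-singlet vertex, a $\Lambda(1520)$ term, and the
coupled-channel interaction of either the $K^-p$ or the $\bar K^0p$ pair. They
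fitted the six mass distributions and attributed the distortion of the
$\bar K^0p$ spectrum to the $\Sigma(1430)$. The same kind of vertex has since
been used for $\Lambda\bar\Lambda\pi^0\eta$ final states~\cite{SRO}.

In Ref.~\cite{SLO} the rescattering terms turn out to be comparable to the tree
level. There is then no reason to drop the processes in which the nucleon
collides with one antikaon and afterwards with the other. These processes are
also required by unitarity, since the $K^-p$ term has an $S$-wave projection
onto the $\bar K^0p$ pair, which must rescatter like the rest of that wave.

Such sequences of collisions are summed by the equations of Skorniakov and
Ter-Martirosian, Faddeev, and Khuri and Treiman~\cite{STM,Faddeev,KT,Aitchison}.
For $\bar K\bar KN$, three-body calculations have been used to look for a
quasibound state~\cite{KJ,SH,Fine}. Above the breakup threshold the equations
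are singular. They are commonly solved numerically after a deformation of the
contour~\cite{HS,AA,Brayshaw,CS,Pasquier,GR,Sakthivasan}, and subtractions have
been found to improve their iteration in particular cases~\cite{subtraction}.
Convergence, however, is not guaranteed in advance, and it becomes a practical
problem for heavier decaying particles~\cite{GR}.

In this work we obtain the $\psi(3686)\to pK^-\bar K^0\bar\Xi^0$ amplitude to
all orders in the $S$-wave $\bar KN$ interaction. The three-body equation, the
rotation of the contour and the use of a subtraction are taken from the
literature just cited. The new observation is that a rotation by a full right
angle, combined with a subtraction at zero spectator momentum, turns the kernel
into a probability distribution. Its prefactor is smaller than one by two-body
unitarity, so convergence needs no assumption on the strength of the
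interaction. We are not aware of an earlier result of this kind. The work is
analytic, and we do not make a new fit to the data.

In Sec.~\ref{sec2} we set up the equation and derive its positive form. In
Sec.~\ref{sec3} we solve it, add the $\Lambda(1520)$, and find the behavior at
the $\bar K^0p$ threshold. Section~\ref{sec4} contains the conclusions.

\section{Formalism}\label{sec2}

\subsection{Physical process and approximations}

We keep the main assumptions of Ref.~\cite{SLO}. The primary vertex is a contact
term with spin structure
$\chi_p^\dagger\bm\sigma\cdot\bm\epsilon\,\chi_{\bar\Xi}$, the $\bar\Xi^0$ is a
spectator, the two antikaons do not interact with each other, and the
meson--baryon amplitudes are factorized on shell. The channels $\pi\Sigma$,
$\pi\Lambda$, $\eta\Lambda$, $\eta\Sigma$ and $K\Xi$ act inside each two-body
amplitude, and the second antikaon does not scatter from them. In addition, we
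assume isospin symmetry and treat the motion inside the $\bar K\bar KN$ system
nonrelativistically.

With $m=495.6$ MeV and $M=938.9$ MeV for the antikaon and nucleon masses, we
define
\be
\mu=\frac{mM}{m+M},\qquad r=\frac{m}{m+M}=0.345,\qquad c=\sqrt{1-r^2}=0.938 .
\ee
Let $E$ be the kinetic energy of the $\bar K\bar KN$ system in its rest frame.
It is fixed by the energy of the $\bar\Xi^0$ and lies between zero and about
$440$ MeV. If one antikaon has momentum $p$ in this frame, the other antikaon
and the nucleon have relative momentum
\be
k=k_p=\sqrt{\kappa^2-c^2p^2},\qquad \kappa=\sqrt{2\mu E}.
\label{eq:kp}
\ee
This relation maps the fourth quadrant of $p$ onto the first quadrant of $k$,
and we call either of them ``the quadrant''. The decay region is
$0\le p\le\kappa/c$. Larger real $p$ corresponds to energies below the
$\bar KN$ threshold, while $p=-iy$ corresponds to real $k>\kappa$.

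\subsection{Isospin structure of the decay}

The $\bar K\bar KN$ system recoiling against the $\bar\Xi^0$ has isospin $1/2$.
We order its charge states as
$(pK^-\bar K^0,\ p\bar K^0K^-,\ n\bar K^0\bar K^0)$, with the phases of
Ref.~\cite{SLO}. The states in which the nucleon and the first antikaon have
isospin $I=0,1$ are
\be
e_0=\frac{(1,0,1)}{\sqrt2},\qquad e_1=\frac{(-1,2,1)}{\sqrt6}.
\label{eq:basis}
\ee
Exchanging the antikaons interchanges the first two components. In the basis
$(e_0,e_1)$ this operation is the real, symmetric and orthogonal matrix
\be
C=\frac12\begin{pmatrix}1&\sqrt3\\ \sqrt3&-1\end{pmatrix}.
\ee
The tree-level amplitude is $\widetilde B\,(1,1,2)$, with $\widetilde B$ the
strength defined in Ref.~\cite{SLO}. Let $\Delta=(\Delta_0,\Delta_1)^T$ be the
sum of all diagrams in which the last interaction involves the first antikaon.
The $pK^-\bar K^0$ amplitude is then
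\be
F=\widetilde B+U(k_{K^-p})+V(k_{\bar K^0p}),\qquad
U=\frac{\Delta_0}{\sqrt2}-\frac{\Delta_1}{\sqrt6},\qquad
V=\frac{2\Delta_1}{\sqrt6}.
\label{eq:F}
\ee

\subsection{Meson--baryon interaction}
\label{subsec:input}

We denote by $f_I(k)$ the elastic $S$-wave $\bar KN$ amplitudes, with
$a_I=f_I(0)$ and $f=\operatorname{diag}(f_0,f_1)$. The diagrams in which only
one pair interacts give
\be
\Delta^{(1)}_I=\sum_j h^I_j\,G_j\,T^I_{j1},
\label{eq:single}
\ee
where channel $1$ is $\bar KN$, $G_j$ are loop functions, and $h^I_j$ are the
production weights. Setting $\Delta=\Delta^{(1)}$ in Eq.~(\ref{eq:F}) gives the
$S$-wave amplitude of Ref.~\cite{SLO} in the isospin limit. Nothing below
depends on the values of the weights.

Let $\cA$ be the Banach space of two-component functions that are analytic
inside the quadrant and continuous up to its boundary, with norm
$\sup(\kappa^2+|k|^2)|\Delta(k)|$. We require three properties of the input.
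\begin{itemize}
\item[(i)] \emph{Analyticity and decrease:} $(f_0,f_1)$ and $\Delta^{(1)}$
belong to $\cA$.
\item[(ii)] \emph{Unitarity:} $\im f_I\ge(\re k)|f_I|^2$ at all real energies.
In particular $|f_I|\le1/k$ above threshold.
\item[(iii)] \emph{Absorption:} $\im a_0>0$ and $\im a_1>0$, which reflects the
open $\pi\Sigma$ and $\pi\Lambda$ channels.
\end{itemize}

A coupled-channel example is given, for each isospin, by
\be
(f_{ij})=\left[N_0-k^2N_1-i\operatorname{diag}(k_j)\right]^{-1},\qquad
\Delta^{(1)}=\sum_jh_jg_jf_{j1},\qquad
g_j=\frac2\pi\int_0^\infty\frac{q^2s(q)\,dq}{q^2-k_j^2-i0}.
\label{eq:example}
\ee
Here $k_j$ are the channel momenta, $N_0$ and $N_1>0$ are real symmetric
matrices, and the smooth cutoff $s(q)$ equals one throughout the decay region.
Constant normalization factors are absorbed in the $h_j$. The bracket has a
negative definite anti-Hermitian part inside the quadrant, so it is invertible
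there. Hence (i) holds if there is no pole at real energy. Property (ii)
follows from $\im f_{11}=\sum_j(\re k_j)|f_{1j}|^2$, and so does (iii) when
$\bar KN$ couples to an open channel at threshold.

The sharp cutoffs of Ref.~\cite{SLO} do not satisfy (i) and (ii), and have to
be replaced. With the value $q_{\max}=400.95$ MeV used there for the neutral
$\bar KN$ channels, the on-shell $K^-p$ momentum reaches the cutoff at
$M_{pK^-}=1656$ MeV. The loop function has a logarithmic singularity at this
point, which lies inside the decay region and close to the $\Lambda(1670)$.

\subsection{Production followed by multiple rescattering}

Consider two successive collisions, in which the spectator antikaons have
momenta $\bm q$ and then $\bm p$. Between them the three particles propagate
with
\be
\left[E-\frac{p^2+q^2}{2m}-\frac{(\bm p+\bm q)^2}{2M}+i0\right]^{-1}
=\frac{-2\mu}{(\bm q+r\bm p)^2-k_p^2-i0}.
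\label{eq:propagator}
\ee
The second collision contributes a factor $-2\pi f/\mu$, and the change of pair
a factor $C$. Integrating over $d^3q/(2\pi)^3$, we find that the sum of all
diagrams obeys an equation of the type of Ref.~\cite{STM},
\be
\Delta=\Delta^{(1)}+fC\,\cG[\Delta],\qquad
\cG[\Delta](k_p)=\frac2\pi\int_0^\infty q^2dq\,Z(p,q)\,\Delta(k_q),
\label{eq:main}
\ee
with
\be
Z(p,q)=\frac12\int_{-1}^1\frac{dx}{p^2+q^2+2rpqx-\kappa^2-i0}.
\label{eq:Z}
\ee
In this form the kernel has moving logarithmic singularities, and the integral
runs through the $\Lambda(1405)$ region, where unitarity does not bound $f$.

\subsection{Analytic properties of the exchange integral}
\label{subsec:analytic}

Let $\Delta\in\cA$. The substitution $q=p\xi$ gives
\be
\cG[\Delta]=\frac{p^3}{\pi}\int_0^\infty\xi^2d\xi\int_{-1}^1dx\,
\frac{\Delta(k_{p\xi})}{p^2(1+\xi^2+2r\xi x)-\kappa^2}.
\label{eq:scaled}
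\ee
Since $1+\xi^2+2r\xi x\ge(1-r)(1+\xi^2)$, the denominator has a negative
imaginary part for $p$ inside the quadrant. Thus Eq.~(\ref{eq:scaled}) is
analytic there. It tends continuously to Eq.~(\ref{eq:main}) at real $p>0$,
because the $x$ integral leaves only logarithmic singularities. At large $|p|$
the same inequality, together with $\Delta=O(|p\xi|^{-2})$, gives
$\cG=O(1/|p|)$.

For imaginary $p$, Eq.~(\ref{eq:scaled}) reads
\be
\cG[\Delta]=-\frac i\pi\int_0^\infty y^2dy\int_{-1}^1dx\,
\frac{\Delta\bigl(\sqrt{\kappa^2+c^2y^2}\bigr)}{y^2+\kappa^2-p^2+2irpyx}.
\label{eq:imaginary}
\ee
This denominator vanishes only at $p=iryx\pm\sqrt{\kappa^2+y^2(1-r^2x^2)}$.
Equation~(\ref{eq:imaginary}) therefore holds, by analytic continuation, for all
$p$ in the quadrant with $\re p<\kappa$. In particular $\cG$ is regular at
$p=0$.

It follows that the operator $fC\cG$ is compact on $\cA$. To see this, use
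Eq.~(\ref{eq:imaginary}) for imaginary $p$ and for $0\le p\le\kappa/2$, and
Eq.~(\ref{eq:main}) for $p\ge\kappa/2$. In each case the kernel, divided by
$\kappa^2+|k_q|^2$, is an integrable function that depends continuously on $p$
in the $L^1$ norm. The image of the unit ball under $\cG$ is then bounded and
equicontinuous on the boundary of the quadrant, and vanishes uniformly at
infinity. By the Arzel\`a--Ascoli theorem and the maximum principle, every
sequence in this image has a subsequence that converges uniformly in the
quadrant. Multiplication by $fC$ turns this into convergence in $\cA$.

\subsection{The exchange integral as an average}
\label{subsec:average}

We now evaluate $\cG$ for every real $k\ge0$. In the decay region
\be
4rpq\,Z=\ln(q+rp+k)+\ln(q+rp-k-i0)-\ln(q-rp+k+i0)-\ln(q-rp-k-i0).
\ee
We write the third logarithm as $\ln(q-rp+k-i0)+2\pi i\,\Theta(rp-k-q)$. Apart
from the step function, $Z$ is then the boundary value of a function that is
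analytic for $\im q<0$ and falls as $q^{-2}$. Rotating this part to $q=-iy$, we
obtain
\be
\cG[\Delta](k)=-\frac{2i}\pi\int_0^\infty y^2dy\,z(k,y)\,
\Delta\bigl(\sqrt{\kappa^2+c^2y^2}\bigr)
-\frac{i\,\Theta(r\kappa-k)}{rp}\int_0^{rp-k}q\,dq\,\Delta(k_q),
\label{eq:rotated}
\ee
where we used that $rp>k$ is equivalent to $k<r\kappa$. A real segment of this
kind is familiar from breakup calculations~\cite{CS}. For $k\ge\kappa$ we put
$p=-i\eta$, with $\eta=\sqrt{k^2-\kappa^2}/c$, and Eq.~(\ref{eq:imaginary})
takes the same form. The kernel is
\be
z(k,y)=\begin{cases}
\dfrac1{2rpy}\left[\arctan\dfrac{rp+k}y+\arctan\dfrac{rp-k}y\right],
&k<\kappa,\\[4mm]
\dfrac1{2r\eta y}\artanh\dfrac{2r\eta y}{y^2+\eta^2+\kappa^2},&k>\kappa,
\end{cases}
\label{eq:z}
\ee
and $z(\kappa,y)=1/(y^2+\kappa^2)$. Only real arguments of $\Delta$ not smaller
than $c\kappa$ occur in Eq.~(\ref{eq:rotated}), because $rp-k\le r\kappa/c$.

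We subtract the value at $k=\kappa$,
\be
\cL\Delta\equiv\cG[\Delta](\kappa)=-\frac{2i}\pi\int_0^\infty
\frac{y^2dy}{y^2+\kappa^2}\,\Delta\bigl(\sqrt{\kappa^2+c^2y^2}\bigr),
\label{eq:L}
\ee
and write the result as
\be
\cG[\Delta](k)=\cL\Delta+i(k-\kappa)\,\langle\Delta\rangle_k ,
\label{eq:key}
\ee
with
\begin{align}
\langle\Delta\rangle_k=\frac1{\kappa-k}\Bigg\{&
\frac2\pi\int_0^\infty y^2dy\,\bigl[z(k,y)-z(\kappa,y)\bigr]\,
\Delta\bigl(\sqrt{\kappa^2+c^2y^2}\bigr)\nonumber\\
&+\frac{\Theta(r\kappa-k)}{rp}\int_0^{rp-k}q\,dq\,\Delta(k_q)\Bigg\}.
\label{eq:average}
\end{align}
The central fact is that \emph{the weights in Eq.~(\ref{eq:average}) are
nonnegative and add up to one}.

To prove positivity, let $A=y^2+\kappa^2-p^2$ and $S=A^2+4r^2p^2y^2$, where
$p^2$ has the sign of $\kappa-k$. For $p^2>0$ we have
\be
[y+i(rp+k)][y+i(rp-k)]=A+2irpy,
\ee
so the sum of arctangents in Eq.~(\ref{eq:z}) is the phase $\theta\in(0,\pi)$
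of this number. Then $\theta\ge\sin\theta$ gives $z\ge S^{-1/2}$. For $p^2<0$
the inequality $\artanh u\le u/\sqrt{1-u^2}$ gives $z\le S^{-1/2}$. Finally,
\be
(y^2+\kappa^2)^2-S=p^2\left[2(1-2r^2)y^2+2\kappa^2-p^2\right],
\ee
and the bracket is positive because $r^2<1/2$ and
$p^2\le\kappa^2/c^2<2\kappa^2$. Hence $z(k,y)-z(\kappa,y)$ has the sign of
$\kappa-k$. The second term of Eq.~(\ref{eq:average}) occurs only for
$k<\kappa$, and its weight is also positive.

To find the total weight for $k<\kappa$, we set $\Delta=1$ and use
$\int_0^\infty[y\arctan(a/y)-a]\,dy=-\pi a|a|/4$. The expression in braces
becomes
\be
\kappa-\frac{(rp+k)^2+(rp-k)|rp-k|}{4rp}
+\Theta(rp-k)\frac{(rp-k)^2}{2rp}=\kappa-k .
\ee
For $p^2<\kappa^2$ only the $y$ integral is present, and it is analytic in
$p^2$. The identity therefore extends to $k>\kappa$, which completes the proof.

As a check, take $\Delta=1/(q^2-p_R^2)$ with $p_R$ in the first quadrant. Using
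\be
\int_0^\infty\frac{y\,dy}{y^2+p_R^2}\arctan\frac ay
=\frac\pi2\operatorname{sgn}(a)\ln\left(1+\frac{|a|}{p_R}\right),
\ee
Eq.~(\ref{eq:rotated}) gives $(i/2rp)\ln[(p_R+k+rp)/(p_R+k-rp)]$ on both sides
of $k=r\kappa$. This is the known nonrelativistic triangle function.

\section{Results}\label{sec3}

\subsection{The amplitude to all orders}

We define the operator
\be
(R\Delta)(k)=i(k-\kappa)\,f(k)\,C\,\langle\Delta\rangle_k
\ee
and the number
\be
\rho=\sup_{k\ge c\kappa}|k-\kappa|\,\|f(k)\|,\qquad \|f\|=\max_I|f_I| .
\ee
Our main result is the following. \emph{Under conditions (i)--(iii), and for
every $E>0$, one has $\rho<1$, and Eq.~(\ref{eq:main}) has exactly one solution
in $\cA$. For all $k\ge0$ it is given by}
\be
\Delta=\Psi+\Phi\,\bigl[1-C\cL\Phi\bigr]^{-1}C\cL\Psi,\qquad
\Psi=\sum_{n=0}^\infty R^n\Delta^{(1)},\qquad
\Phi=\sum_{n=0}^\infty R^nf ,
\label{eq:solution}
\ee
\emph{where the constant $2\times2$ matrix $1-C\cL\Phi$ is always invertible.
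If $d$ is $\Delta^{(1)}$ or a column of $f$, the remainder of the corresponding
series satisfies}
\be
\Bigl|\sum_{n>N}(R^nd)(k)\Bigr|\le
|k-\kappa|\,\|f(k)\|\,\frac{\rho^N}{1-\rho}\,\sup_{k'\ge c\kappa}|d(k')| .
\label{eq:error}
\ee
We prove this in three steps.

\emph{Convergence.} By unitarity $|k-\kappa|\,\|f\|\le|1-\kappa/k|$, which is
smaller than one for $k\ge c\kappa$ because $c>1/2$. The left side is continuous
and vanishes at infinity, so $\rho<1$. Neither an average nor the orthogonal
matrix $C$ can increase the supremum of a function. Thus $R$ has norm at most
$\rho$ on bounded functions of $k\ge c\kappa$. A last application of $R$ at any
$k\ge0$ gives Eq.~(\ref{eq:error}).

The functional $\cL$ may be applied to the series term by term. Indeed, for
$k>\kappa$ the inequality $\artanh u\ge u$ gives
\be
0\le z(\kappa,y)-z(k,y)\le
\frac{\eta^2}{(y^2+\kappa^2)(y^2+\eta^2+\kappa^2)} .
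\ee
Hence $R$ maps bounded functions to functions of order $1/k$, and these to
functions of order $(\ln k)/k^2$. The functional $\cL R^2$ is therefore bounded,
and the series for $\cL\Psi$ and $\cL\Phi$ also converge with ratio $\rho$.

\emph{Existence and uniqueness.} Suppose that $\Delta\in\cA$ solves the
homogeneous equation, so that $\Delta=f\chi$ with $\chi=C\cG[\Delta]$. By
Sec.~\ref{subsec:analytic}, $\Delta=O(p^{-3})$, and the integrals below converge
absolutely. Consider $X=\int_0^\infty p^2dp\,\Delta^\dagger\chi$ along the real
$p$ axis. On the one hand,
\be
\im X=-\int_0^\infty p^2dp\sum_I\im f_I\,|\chi_I|^2 .
\label{eq:X1}
\ee
On the other hand, $Z$ is symmetric, $\im Z\ge0$, and
Eq.~(\ref{eq:propagator}) gives $(2/\pi)\int q^2dq\,\im Z=\re k_p$. With
$2|\Delta^\dagger(k_p)C\Delta(k_q)|\le|\Delta(k_p)|^2+|\Delta(k_q)|^2$ we find
\be
\im X=\frac2\pi\int p^2dp\int q^2dq\,\im Z\;\Delta^\dagger(k_p)C\Delta(k_q)
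\ge-\int_0^\infty p^2dp\,\re k\,|\Delta|^2 .
\label{eq:X2}
\ee
Equations~(\ref{eq:X1}) and (\ref{eq:X2}) imply
\be
\int_0^\infty p^2dp\sum_I\left[\im f_I-(\re k)|f_I|^2\right]|\chi_I|^2\le0 .
\ee
Both brackets are nonnegative by (ii), and strictly positive near $k=0$ by
(iii). Thus $\chi$ vanishes on an interval of the boundary and, being analytic,
everywhere. Since $fC\cG$ is compact, the Fredholm alternative gives exactly one
solution of Eq.~(\ref{eq:main}) for every driving term in $\cA$.

\emph{The explicit form.} By Eq.~(\ref{eq:key}) this solution satisfies
\be
\Delta=\Delta^{(1)}+f\gamma+R\Delta,\qquad\gamma=C\cL\Delta .
\ee
Since $R$ is a contraction, $\Delta=\Psi+\Phi\gamma$, and therefore
$(1-C\cL\Phi)\gamma=C\cL\Psi$. To see that the matrix is invertible, solve
Eq.~(\ref{eq:main}) with the driving term $f\gamma_0$, for an arbitrary constant
vector $\gamma_0$. The same reasoning gives $\Delta=\Phi\gamma'$ with
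$\gamma'=\gamma_0+C\cL\Delta$, that is, $(1-C\cL\Phi)\gamma'=\gamma_0$. The
matrix is thus surjective, and Eq.~(\ref{eq:solution}) follows.

The approximation of Ref.~\cite{SLO} is the $n=0$ term of $\Psi$. All the
corrections are built from the same two-body quantities, evaluated at real
energies above the $\bar KN$ threshold. The $\Lambda(1405)$ is included through
analyticity, although the amplitude is never evaluated in its region.

\subsection{Rescattering after the $\Lambda(1520)$}

Let $Y_{ij}(\bm v)=v_iv_j-\delta_{ij}v^2/3$. The $\Lambda(1520)$ term of
Ref.~\cite{SLO} multiplies $\epsilon_i\chi_p^\dagger\sigma_j\chi_{\bar\Xi}$, and
in our variables it is
\be
D\,e_0\,\frac{Y_{ij}(\bm k)}{p^2-p_R^2},\qquad
c^2p_R^2=\kappa^2-2\mu\left(M_R-m-M-\tfrac i2\Gamma_R\right).
\ee
Here $D$ is the production strength, $M_R$ and $\Gamma_R$ are the mass and width
of the resonance, and $\im p_R^2>0$. We let the nucleon from this decay undergo
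any number of $S$-wave collisions.

In the first loop the relative momentum of the decaying pair is $\bm p+r\bm q$.
We join the two denominators with a Feynman parameter $u$ and shift
$\bm q=\bm l-ur\bm p$. The angular average of $Y_{ij}$ over $\bm l$ is
$(1-r^2u)^2Y_{ij}(\bm p)$, and the surface term of the shift vanishes by parity.
The diagram is then $Y_{ij}(\hat{\bm p})\,d_1$, with
\be
d_1=D\,fCe_0\,\frac{p^2}2\int_0^1
\frac{(1-r^2u)^2\,du}{\sqrt{u(1-r^2u)p^2-u\kappa^2-(1-u)p_R^2}} .
\label{eq:d1}
\ee
For $u<1$ the radicand has a negative imaginary part throughout the quadrant,
and the principal root is meant. Thus $d_1$ is analytic and bounded there, and
of order $p^2$ at $p=0$.

The later diagrams are $Y_{ij}(\hat{\bm p})\,d_n$, with
$d_{n+1}=fC\cG_2[d_n]$. The kernel $Z_2$ of $\cG_2$ is Eq.~(\ref{eq:Z}) with the
Legendre polynomial $P_2(x)$ inserted. It falls as $q^{-4}$, so no subtraction
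is needed. Equations~(\ref{eq:scaled}) and (\ref{eq:imaginary}), with the same
insertion, show that every $d_n$ has the properties just listed for $d_1$.

For $p=-i\eta$ and $q=-iy$ we have
\be
|Z_2|=\frac1{2r\eta y}\,Q_2\!\left(\frac{y^2+\eta^2+\kappa^2}{2r\eta y}\right).
\ee
The Legendre function $Q_2$ is positive and decreasing for arguments above one,
so this is largest at $\kappa=0$. There we integrate first over $y$, keeping the
part even in $x$, and find
\be
\frac2\pi\int_0^\infty y^2dy\,|Z_2|\le
\eta\int_0^1dx\,P_2(x)\,\frac{2r^2x^2-1}{\sqrt{1-r^2x^2}}=c\eta\,\rho_2,
\ee
where
\be
\rho_2=\frac{3(\arcsin r-rc)}{8r^3c}-\frac14\simeq0.0266 .
\ee
Unitarity gives $\|f\|\le1/k\le1/(c\eta)$. Hence, for any admissible $\bar KN$
interaction and any energy,
\be
\sup_{k\ge\kappa}|d_{n+1}|\le\rho_2\,\sup_{k\ge\kappa}|d_n| .
\label{eq:rho2}
\ee

The same rate holds in the decay region, up to a factor independent of $n$. For
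$p<\kappa$, and also for imaginary $p$, the analogue of
Eq.~(\ref{eq:imaginary}) bounds $|d_{n+1}|$ by a constant times
$|p|^2\sup_{k\ge\kappa}|d_n|$. For $\kappa\le p\le\kappa/c$ we use
\be
Z_2=P_2(\zeta)\,Z+\frac{3\zeta}{4rpq},\qquad
\zeta=\frac{\kappa^2-p^2-q^2}{2rpq},
\ee
and rotate as in Eq.~(\ref{eq:rotated}). This expresses $d_{n+2}$ through
$d_{n+1}$ at imaginary $q$ and at $q\le r\kappa/c<\kappa$, where it has just
been bounded. The factor $|q|^2$ in that bound cancels the singularity of
$P_2(\zeta)$ at $q=0$.

The resonance and its rescattering terms combine as in Eq.~(\ref{eq:F}) into a
tensor $F_{ij}$. Since it is traceless, it does not interfere with $F$ after the
spin sum, and
\be
\overline{|{\cal M}|^2}=2|F|^2+\frac23\sum_{ij}|F_{ij}|^2 .
\label{eq:intensity}
\ee
The six mass distributions are the phase-space projections of this intensity.

\subsection{The $\bar K^0p$ threshold and the $\Sigma(1430)$}

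In this subsection $k$ is the $\bar K^0p$ relative momentum. We use the usual
threshold structure of a coupled-channel amplitude, which is explicit in
Eq.~(\ref{eq:example}): the only terms odd in $k$ are the $-ik$ in the inverse
amplitude and the $ik$ in the $\bar KN$ loop. We mark with a hat the quantities
from which these terms have been removed, so that they are functions of $k^2$.
Then $f_{j1}=(1+ikf_1)\hat f_{j1}$ in the isovector sector, and consequently
\be
f_1=(1+ikf_1)\hat f_1,\qquad \widetilde B+V^{(1)}=(1+ikf_1)\,\Pi(k^2),
\label{eq:Pi}
\ee
where $\Pi$ is $\widetilde B+V^{(1)}$ evaluated with the hatted quantities.

From Eq.~(\ref{eq:F}) we have $2(C\Delta)_1/\sqrt6=U$. The isovector component
of Eq.~(\ref{eq:main}) is thus
\be
V=V^{(1)}+f_1\,\frac2\pi\int_0^\infty\frac{l^2dl\;\bar U(l)}{l^2-k^2-i0}
=V^{(1)}+f_1\left[J+ik\,\bar U(k)\right].
\ee
Here $\bar U(l)$ is the average of $U$ over the sphere $|\bm q+r\bm p|=l$, and
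$J$ is the principal value. The $S$-wave projection of $F$ in the $\bar K^0p$
pair is therefore
\be
\widetilde B+V+\bar U=(1+ikf_1)\left[\Pi+\bar U+\hat f_1J\right].
\label{eq:watson}
\ee
This is the form that unitarity requires~\cite{Watson,Migdal}. The same steps
apply to the isoscalar wave. They also apply to $F_{ij}$ in the $\bar K^0p$
pair, with $\Pi=0$.

At $k=0$ the $\bar K^0$ has momentum $q=r\kappa/c<\kappa$, and the $K^-p$
relative momentum is $c\kappa$. We exclude the isolated values of $E$ for which
this point coincides with the threshold of another channel. The input is then
smooth near it, and so is $U$, by Eq.~(\ref{eq:imaginary}). It follows that
$\bar U$ and $J$ are smooth and even in $k$. The remaining partial waves are of
order $k$ and do not interfere with the $S$ wave after the angular integration.
At fixed $E$, the ratio of the $\bar K^0p$ distribution to phase space is
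therefore
\be
\frac{d^2\Gamma/dE\,dM_{p\bar K^0}}{d^2\Phi_4/dE\,dM_{p\bar K^0}}
={\cal N}(E)\left(1-2k\,\im a_1\right)+O(k^2).
\label{eq:law}
\ee
The production weights, the isoscalar interaction and the $\Lambda(1520)$ affect
${\cal N}(E)$ but not the relative slope. This slope is also independent of $E$,
so it survives integration over any closed interval of the allowed energies.

If only one pair is allowed to interact, the factor $1+ikf_1$ multiplies $\Pi$
alone. Expanding the intensity of Ref.~\cite{SLO}, we find that $\im a_1$ in
Eq.~(\ref{eq:law}) is replaced by
\be
\frac{\im\left[a_1\Pi\,(\Pi+U^{(1)})^*\right]}
{|\Pi+U^{(1)}|^2+|F_{1520}|^2},
\label{eq:wrong}
\ee
where $F_{1520}$ is the resonance term of that work and all quantities are taken
at $k=0$. Even without the resonance, this equals $\frac12\im a_1$ for
$U^{(1)}=\Pi$ and $-\im a_1$ for $U^{(1)}=-2\Pi$. When the $K^-p$ term is
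comparable to the tree level, the omitted collisions can thus change the slope
by an amount as large as the slope itself.

With Eq.~(\ref{eq:a1}) we predict
\be
-2\,\im a_1=-1.44^{+0.82}_{-0.52}\ \mathrm{fm},
\ee
an initial fall of about $7\%$ per $10$ MeV of relative momentum. The threshold
enhancement found by fitting in Ref.~\cite{SLO} is therefore present for all
weights with ${\cal N}\ne0$. Its slope does not involve $\re a_1$, whose sign
distinguishes a quasibound from a virtual state. In fact, the isovector
amplitude of Ref.~\cite{IHW} is described there as nonresonant, and it gives the
fall just quoted. The slope determines the absorption in the $\Sigma(1430)$
channel, but it does not by itself establish a pole.

The other charge modes need no further calculation. In both vectors of
Eq.~(\ref{eq:basis}) the third component is the sum of the first two. The
$n\bar K^0\bar K^0\bar\Xi^0$ amplitude is thus the sum of the
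$pK^-\bar K^0\bar\Xi^0$ amplitudes for the two assignments of the antikaon
momenta. Charge symmetry then gives $pK^-K^-\bar\Xi^+$ and
$n\bar K^0K^-\bar\Xi^+$. In particular, Eq.~(\ref{eq:law}) also holds for the
$K^-n$ spectrum of Ref.~\cite{BES2}, so the two BESIII samples can be combined.
Their measured ratio of branching fractions, $0.72\pm0.18$~\cite{BES2}, is
within $1.6$ standard deviations of the value one required by this symmetry.

\section{Conclusions}\label{sec4}

We have extended the description of $\psi(3686)\to pK^-\bar K^0\bar\Xi^0$ from
the interaction of one $\bar KN$ pair to an arbitrary sequence of $S$-wave
collisions. After one subtraction, the nucleon-exchange integral is an average
over energies above the $\bar KN$ threshold. This leads to the unique amplitude
of Eq.~(\ref{eq:solution}), whose series converge by two-body unitarity with the
error bound of Eq.~(\ref{eq:error}). The collisions that follow the
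$\Lambda(1520)$ form a separate series with ratio at most $0.027$.

The additional terms restore $S$-wave unitarity in both $\bar KN$ pairs. They
turn the threshold slope of the $\bar K^0p$ distribution, which in the
one-pair approximation depends on the fitted strengths, into the quantity
$-2\,\im a_1$. Measuring it will require more events near threshold than are
now available.

These results are exact for Eq.~(\ref{eq:main}) and its tensor counterpart. We
have not estimated relativistic corrections, which should matter most at the
largest $\bar K\bar KN$ masses. Away from threshold the amplitude also depends on
how the two-body input is continued to high momenta, whereas the slope in
Eq.~(\ref{eq:law}) does not. A fit of Eq.~(\ref{eq:intensity}) to the measured
spectra, with smoothly regulated amplitudes, remains to be done.

\end{document}
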